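\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\cl}[1]{{\mathsf{#1}}}
\newcommand{\Vop}{\mathbb{V}}
\newcommand{\Rt}{\mathbf{R}^{\mathbf{t}}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\newcommand{\pre}{{\restriction}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Universality and interpolation for De Morgan monoids]{Semilinear De Morgan monoids: universality for epimorphisms, and Craig interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
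With each variety $\cl{V}$ of finite type we associate a variety $\cl{V}^\sharp$ of semilinear De Morgan monoids, in such a way that epimorphisms are surjective in $\cl{V}^\sharp$ exactly when they are surjective in $\cl{V}$. The construction is effective. It also preserves and reflects the weak form of this property, strong amalgamation, local finiteness and finite axiomatizability. Locating Beth's definability property among the semilinear extensions of the relevance logic $\Rt$ is therefore as general a problem as recognizing epimorphism-surjectivity in arbitrary varieties. The problem is undecidable, and $2^{\aleph_0}$ of these logics have both the projective Beth property and deductive interpolation. In contrast, exactly $69$ of them have Craig interpolation, and we list them.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. The first concerns a problem studied by Wannenburg and Raftery \cite{WR}: to recognize the varieties of semilinear De Morgan monoids in which epimorphisms are surjective. We show that this problem contains the corresponding one for \emph{every} variety of finite type. The second is to find the varieties of semilinear De Morgan monoids that have Craig interpolation. There the answer is a finite list.

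Both questions come from logic. Varieties of De Morgan monoids algebraize the axiomatic extensions of the relevance logic $\Rt$. The surjectivity of epimorphisms (the \emph{ES property}) expresses the infinite Beth property of the logic \cite{BH06}, and its weak and strong variants express the finite and projective Beth properties. Amalgamation expresses deductive interpolation \cite{KO10,MMT14}. Urquhart showed that interpolation and definability fail in relevance logic itself \cite{Urq93,Urq99}, so one asks which extensions recover them. The \emph{semilinear} extensions, whose algebras are subdirect products of chains, are a natural place to look for a complete answer.

The ES property holds in every variety of Sugihara monoids \cite{BMR17}. More generally, it holds in every variety of \emph{negatively generated} semilinear De Morgan monoids \cite[Thm.~7.24]{WR}, and some further examples are obtained in \cite{WR} from idempotent residuated lattices. All of these varieties are locally finite. The same paper exhibits $2^{\aleph_0}$ semilinear varieties in which even the weak ES property fails. As for interpolation, Marchioni and Metcalfe \cite{MM12} found that just nine varieties of Sugihara monoids have it, in either its Craig or its deductive form. Fussner and Santschi \cite{FS} showed that amalgamation fails for semilinear De Morgan monoids as a whole, but holds in infinitely many subvarieties. Fussner's survey \cite{Fus25} records that neither form of interpolation has been classified for the semilinear extensions of $\Rt$. For related counts without contraction or without exchange, see \cite{FSlin,FMS}.

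Our main result (Theorem~\ref{thm:main}) turns any variety $\cl{V}$ of finite type into a variety $\cl{V}^\sharp$ of semilinear De Morgan monoids. Each of the following holds for $\cl{V}^\sharp$ iff it holds for $\cl{V}$: the ES property, the weak ES property, strong amalgamation, local finiteness, and having a finite basis. A description of the semilinear varieties of De Morgan monoids with surjective epimorphisms would thus yield one for varieties of groups, rings, lattices and all other algebras of finite type. It follows that the finite and infinite Beth properties differ for semilinear relevance logics (Corollary~\ref{cor:examples}). A version of the theorem for universal classes gives $2^{\aleph_0}$ locally finite semilinear varieties with strong amalgamation, and shows that all three ES properties are undecidable (Corollaries~\ref{cor:continuum} and~\ref{cor:undecidable}).

Craig interpolation behaves quite differently. In the semilinear case it \emph{forces} negative generation, so the representation theorem of \cite{WR} applies. We deduce that exactly $69$ varieties of semilinear De Morgan monoids have it (Theorem~\ref{thm:69}). We do not settle the corresponding question without semilinearity.

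The main theorem rests on a construction in two steps. First, an arbitrary totally ordered structure is coded in a chain of words, on which its operations become residuated (Section~\ref{sec:coding}). Secondly, such chains are used as the `blocks' of a simple De Morgan monoid, graded by the non-zero residues modulo a prime (Section~\ref{sec:graded}). The difficulty is that the coding needs auxiliary elements, which must not become implicitly definable without being explicitly definable. Because the modulus is prime, every element of a block generates all the auxiliary elements of that block. Because blocks can be nested, a whole block can always be duplicated. So the only implicit definitions that matter are those of the coded structures.

Some ingredients have antecedents. Transfer theorems of this general kind are familiar in modal logic \cite{KW99}. The use of a prime is suggested by the chains $\alg{A}_p$ of \cite[Ex.~9.1]{MRW20}. The involution is added in the spirit of Meyer's reflections \cite{Mey73}, and the nesting resembles Galatos' generalized ordinal sums \cite{Gal11}.

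\section{Conventions}

The set of non-negative integers is $\omega$. The class operators $\mathbb{I},\mathbb{H},\mathbb{S},\mathbb{P}_\mathbb{U}$ and $\Vop$ have their usual meanings. We abbreviate `[finitely] subdirectly irreducible' as [F]SI, and we count trivial algebras as FSI. By J\'onsson's Theorem, if $\Vop(\cl{L})$ is congruence distributive, then its FSI members lie in $\mathbb{HSP}_\mathbb{U}(\cl{L})$. A variety of finite type is locally finite iff, for each $k\in\omega$, the sizes of its $k$-generated SI members have a finite bound \cite[Lem.~6.19]{WR}.

A \emph{signature} $\sigma$ is finite, contains a constant symbol, and may contain relation symbols. An \emph{ordered $\sigma$-structure} is a $\sigma$-structure equipped with a total order. \emph{No compatibility between the order and the rest of the structure is assumed.} Embeddings preserve the operations, and they preserve and reflect the relations, including the order. A \emph{universal class} is a possibly empty class axiomatized by universal sentences. It is \emph{locally finite} if its finitely generated members are finite. In that case, by compactness, the sizes of its $k$-generated members have a finite bound for each $k$.

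Algebras and structures are non-empty, but index chains may be empty. Suppose two chains $X_1,X_2$ induce the same order on $X_0=X_1\cap X_2$. Then $X_1\cup X_2$ has a total order extending both, in which $x_1<x_2$ whenever $x_1\in X_1\setminus X_0$ and $x_2\in X_2\setminus X_0$ determine the same cut of $X_0$. We call this \emph{merging} the chains, with $X_1$ first.

\section{Epimorphisms}

Let $\cl{K}$ be a variety, or a universal class of ordered structures. A \emph{$\cl{K}$-morphism} is a homomorphism between members of $\cl{K}$ in the first case, and an embedding in the second. A substructure $\alg{B}$ of $\alg{A}\in\cl{K}$ is \emph{$\cl{K}$-epic} if any two $\cl{K}$-morphisms $\alg{A}\to\alg{C}$ that agree on $B$ are equal. In a variety, it suffices to test this for SI algebras $\alg{C}$.

\begin{definition}\
\begin{enumerate}
\item $\cl{K}$ has the \emph{[weak] ES property} if no [finitely generated] member of $\cl{K}$ has a $\cl{K}$-epic proper substructure.
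\item A \emph{span} is a pair of embeddings $\alg{A}\to\alg{B}$ and $\alg{A}\to\alg{C}$. An \emph{amalgam} of it consists of embeddings of $\alg{B}$ and $\alg{C}$ into some $\alg{D}$ that agree on $\alg{A}$. The amalgam is \emph{strong} if the images of $\alg{B}$ and $\alg{C}$ meet only in that of $\alg{A}$. We say that $\cl{K}$ has the \emph{[strong] amalgamation property} if each span in $\cl{K}$ has a [strong] amalgam in $\cl{K}$.
\item A variety $\cl{K}$ has the \emph{strong ES property} if, whenever $\alg{B}$ is a subalgebra of $\alg{A}\in\cl{K}$ and $a\in A\setminus B$, some two $\cl{K}$-morphisms $\alg{A}\to\alg{C}$ agree on $B$ and differ at $a$.
\end{enumerate}
\end{definition}

For a variety, the ES property says that all epimorphisms are surjective. It follows from the strong ES property and implies the weak one.

\begin{theorem}[{\cite{KMPT83}; see \cite[Thm.~3.4]{WR}}]\label{thm:SAP}
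In a variety, strong amalgamation is equivalent to the conjunction of amalgamation and the weak ES property, and it implies the strong ES property.
\end{theorem}

For a variety $\cl{V}$ of finite type, let $\mathcal{O}(\cl{V})$ be the class of all $\langle\alg{A},c,\le\rangle$ such that $\alg{A}\in\cl{V}$, $c\in A$ and $\le$ is any total order on $A$. This is a universal class of ordered structures. It is locally finite [resp.\ finitely axiomatizable] iff $\cl{V}$ is.

\begin{lemma}\label{lem:order}
Let $\cl{V}$ be a variety of finite type.
\begin{enumerate}
\item $\cl{V}$ has the [weak] ES property iff $\mathcal{O}(\cl{V})$ does.
\item $\cl{V}$ has the strong amalgamation property iff $\mathcal{O}(\cl{V})$ has the amalgamation property.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alg{B}$ be a subalgebra of $\alg{A}\in\cl{V}$. Choose any $c\in B$ and any total order on $A$. It suffices to show that $\alg{B}$ is $\cl{V}$-epic iff it is $\mathcal{O}(\cl{V})$-epic. The forward implication is clear. Conversely, let $g,h\colon\alg{A}\to\alg{C}\in\cl{V}$ be distinct homomorphisms that agree on $B$. Order $C$ arbitrarily and $A\times C$ lexicographically, and distinguish the element $\langle c,g(c)\rangle$. Then $a\mapsto\langle a,g(a)\rangle$ and $a\mapsto\langle a,h(a)\rangle$ are distinct $\mathcal{O}(\cl{V})$-morphisms that agree on $B$.

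(ii) Given a span in $\mathcal{O}(\cl{V})$, take a strong amalgam $\alg{D}$ of the underlying algebras, merge the two orders, and extend the result to $D$. Conversely, let $\alg{A}$ be a subalgebra of $\alg{B},\alg{C}\in\cl{V}$. Choose $c\in A$ and order $A$. Extend the order to $B$ so that $A$ is an initial segment, and to $C$ so that $A$ is a final segment. An amalgam in $\mathcal{O}(\cl{V})$ places $B\setminus A$ above $c$ and $C\setminus A$ below $c$, so it is strong.
\end{proof}

\section{De Morgan Monoids}

A \emph{De Morgan monoid} $\alg{A}=\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ consists of a commutative monoid $\langle A;\cdot,e\rangle$, a distributive lattice and a unary operation, subject to
\[
\neg\neg x=x,\qquad x\le x^2,\qquad x\cdot y\le z\iff\neg z\cdot y\le\neg x.
\]
Put $f=\neg e$, $x\to y=\neg(x\cdot\neg y)$ and $x\leftrightarrow y=(x\to y)\wedge(y\to x)$. The following standard facts can be found in \cite[Sec.~4]{WR} and \cite[Sec.~2]{MRW20}.

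We have $x\cdot y\le z$ iff $y\le x\to z$. So, \emph{fusion} ($\cdot$) is isotone and distributes over joins. It coincides with $\wedge$ on the set $A^-$ of \emph{negative} elements, i.e., lower bounds of $e$. The algebra is idempotent (a \emph{Sugihara monoid}) iff $f\le e$. If $e<f$, then the least subalgebra is the chain $\neg(f^2)<e<f<f^2$, called $\alg{C}_4$.

A \emph{deductive filter} is a lattice filter $G$ containing $e$. The congruences are just the relations $\{\langle a,b\rangle:a\leftrightarrow b\in G\}$, and $a/G\le b/G$ iff $a\to b\in G$. For $d\in A^-$, the deductive filter generated by $G\cup\{d\}$ is $\{a:d\to a\in G\}$. De Morgan monoids form a congruence distributive variety with the congruence extension property, and subalgebras of FSI members are FSI. The semilinear ones form the subvariety defined by $e\le(x\to y)\vee(y\to x)$, whose FSI members are its chains.

\begin{theorem}[{\cite[Thm.~9]{MMT14}, \cite[Cor.~3.5]{FM24}}]\label{thm:AP}
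A variety $\cl{K}$ of De Morgan monoids has the amalgamation property iff every span of FSI members of $\cl{K}$ has an amalgam in $\cl{K}$.
\end{theorem}

Let $\cl{C}$ be the class of totally ordered De Morgan monoids in which $e<f$ and $e$ has just one strict lower bound. In these algebras, $\bot=\neg(f^2)$ is the least element and $\top=f^2$ the greatest. They are simple and have no trivial subalgebra, so all homomorphisms between them are injective.

\begin{lemma}\label{lem:basis}
Let $\cl{L}\subseteq\cl{C}$ be a non-empty universal class. The nontrivial FSI members of $\Vop(\cl{L})$ are just the members of $\cl{L}$. Also, $\Vop(\cl{L})$ is finitely based iff $\cl{L}$ is finitely axiomatizable, and a basis can be computed from a universal sentence defining $\cl{L}$.
\end{lemma}

\begin{proof}
The first claim follows from J\'onsson's Theorem. Thus $\cl{L}=\Vop(\cl{L})\cap\cl{C}$, which is finitely axiomatizable if $\Vop(\cl{L})$ is finitely based.

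For the converse, note that a nontrivial totally ordered De Morgan monoid belongs to $\cl{C}$ iff it satisfies
\[
e\le f,\qquad \bot\le x,\qquad e\le x\vee((x\wedge e)\to\bot).
\]
In $\cl{C}$, the formula $s=t$ amounts to $e\le s\leftrightarrow t$, the negation of $e\le t$ amounts to $e\le(t\wedge e)\to\bot$, and the conjunction of $e\le s$ and $e\le t$ amounts to $e\le s\wedge t$. A universal sentence defining $\cl{L}$ can therefore be rewritten, over $\cl{C}$, as one law $e\le t$. Add this law and the three above to the axioms of semilinear De Morgan monoids. The resulting variety has the same FSI members as $\Vop(\cl{L})$.
\end{proof}

Part (i) of the next lemma is a special case of reductions due to Campercholi \cite{Cam18} and to Kurtzhals and Moraschini \cite{KM}. We give a short direct proof.

\begin{lemma}\label{lem:local}
Let $\cl{K}=\Vop(\cl{L})$, with $\cl{L}$ as in Lemma~\textup{\ref{lem:basis}}.
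\begin{enumerate}
\item If $\alg{A}\in\cl{K}$ has a $\cl{K}$-epic proper subalgebra, then so does some homomorphic image of $\alg{A}$ that belongs to $\cl{L}$.
\item If $\cl{K}$ has the strong ES property, then it has the amalgamation property.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alg{B}$ be $\cl{K}$-epic in $\alg{A}$. As $\alg{A}$ is a subdirect product of members of $\cl{L}$, the lattice $A^-$ is Boolean, with complementation $d\mapsto(d\to\bot)\wedge e$, and $B^-$ is a Boolean subalgebra. Each ultrafilter $F$ of $A^-$ determines a surjection $q_F$ from $\alg{A}$ onto a simple algebra $\alg{A}_F\in\cl{L}$, in which $q_F[B]$ is $\cl{K}$-epic. Assuming that $q_F[B]=A_F$ for all $F$, we show that $B=A$.

If $F\cap B=F'\cap B$, then $q_F$ and $q_{F'}$ have the same kernel on $B$. So there is an isomorphism $i\colon\alg{A}_F\to\alg{A}_{F'}$ such that $i\circ q_F$ and $q_{F'}$ agree on $B$. They then agree on $A$, whence $F=F'$. By Stone duality, $B^-=A^-$.

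Now let $a\in A$. For each $F$, choose $b_F\in B$ with $d_F=(a\leftrightarrow b_F)\wedge e\in F$. Every ultrafilter contains some $d_F$, so finitely many of these elements, say $d_1,\dots,d_k$, have join $e$. As $d_i$ is idempotent, $d_i\cdot a=d_i\cdot b_i$. Therefore $a=\bigvee_i d_i\cdot a=\bigvee_i d_i\cdot b_i\in B$.

(ii) Suppose amalgamation fails. By Theorem~\ref{thm:AP}, some span $\alg{A}_0\to\alg{A}_1$, $\alg{A}_0\to\alg{A}_2$ in $\cl{L}$ has no amalgam in $\cl{K}$. The diagonal copy $\alg{B}$ of $\alg{A}_0$ in $\alg{A}_1\times\alg{A}_2$ omits $\langle e,\bot\rangle$. Consider two homomorphisms from $\alg{A}_1\times\alg{A}_2$ into a member of $\cl{L}$ that agree on $B$. Each has a simple image, so it factors through a projection, by congruence distributivity. It is the same projection in both cases, as otherwise we would have an amalgam. So the two maps agree at $\langle e,\bot\rangle$. By subdirect decomposition, this remains true for all co-domains in $\cl{K}$, and the strong ES property fails.
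\end{proof}

\section{Coding Ordered Structures}\label{sec:coding}

Fix a signature $\sigma$ and an integer $r\ge2$ that exceeds the arity of each of its symbols. Given an ordered $\sigma$-structure $\alg{M}$, let $\overline M$ be the chain got by adding a new least element $\alpha$ and a new greatest element $\zeta$ to $M$. We call its members \emph{letters}. Each $k$-ary symbol $s$ of $\sigma$ gives a function $\hat s\colon\overline M{}^k\to\overline M$. An operation is extended by the value $\alpha$ outside $M^k$. For a relation, $\hat s$ takes the value $\zeta$ on the tuples in the relation and $\alpha$ elsewhere.

A \emph{word} is a string $x=x_1\dots x_r$ of $r$ letters, and $x\pre k$ is its prefix of length $k$. For a string $u$ of length at most $r$, the words $\dn{u}$ and $\up{u}$ result from padding $u$ on the right with copies of $\alpha$ and of $\zeta$, respectively. Strings of equal length are ordered lexicographically.

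\begin{definition}
The chain $P(\alg{M})$ consists of all words and a new least element $0$. Its greatest element $\zeta\dots\zeta$ is denoted by $1$. For $0\le k<r$, and for each symbol $s$ of $\sigma$ of arity $k$, we define binary operations on words by
\[
x\circ_k y=\dn{(x\pre k)\,(x_{k+1}\wedge y_1)},\qquad
x\circ_s y=\dn{(x\pre k)\,(x_{k+1}\wedge\hat s(x\pre k))}.
\]
These operations take the value $0$ when either argument is $0$.
\end{definition}

Each of these operations $\circ$ is \emph{residuated}: there are operations $\backslash$ and $/$ such that
\[
x\circ y\le z\iff y\le x\backslash z\iff x\le z/y.
\]
To see this, let $x,y,z$ be words, and put $\gamma=y_1$ in the case of $\circ_k$ and $\gamma=\hat s(z\pre k)$ in the case of $\circ_s$. Then $x\circ y\le z$ iff either $x\pre k<z\pre k$, or $x\pre k=z\pre k$ and $x_{k+1}\wedge\gamma\le z_{k+1}$. Hence
\begin{align*}
z/y&=\begin{cases}\up{z\pre k}&\text{if }\gamma\le z_{k+1};\\ \up{z\pre(k+1)}&\text{otherwise,}\end{cases}\\
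x\backslash z&=\begin{cases}1&\text{if }x\circ1\le z;\\ \up{z_{k+1}}&\text{if $\circ$ is $\circ_k$, }x\pre k=z\pre k\text{ and }x_{k+1}>z_{k+1};\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Also, $0/y=x\backslash0=0$, and $w/0=0\backslash w=1$ for every $w\in P(\alg{M})$. From now on, $P(\alg{M})$ is an algebra whose basic operations are $0$, $1$, the operations $\circ$ and their residuals.

\begin{lemma}\label{lem:words}\
\begin{enumerate}
\item There are terms, independent of $\alg{M}$, that produce $\up{\alpha}$ without arguments, each $\up{x_i}$ from a word $x$, the word $x$ from $\up{x_1},\dots,\up{x_r}$, and each $\up{\hat s(y_1,\dots,y_k)}$ from $\up{y_1},\dots,\up{y_k}$.
\item The subalgebras of $P(\alg{M})$ are just the algebras $P(\alg{N})$, where $\alg{N}$ is a substructure of $\alg{M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k<r$. For a word $x$, a string $u$ of length $k$, a letter $y$ and a $k$-ary symbol $s$, the formulas above give
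\begin{gather*}
\up{\alpha}=1\backslash_1(1\circ_01),\qquad \up{x\pre k}=x/_k\up{\alpha},\qquad \up{x_{k+1}}=\up{x\pre k}\backslash_k\,x,\\
\dn{uy}=\up{u}\circ_k\up{y},\qquad \dn{u\,\hat s(u)}=\up{u}\circ_s1.
\end{gather*}
The third equation extracts letters. Using the fourth and second alternately, we build any $\up{u}$, and any word, one letter at a time. The last equation then supplies $\hat s$.

(ii) The formulas show that each $P(\alg{N})$ is a subalgebra. Conversely, let $Q$ be a subuniverse. By (i), the set of letters $y$ with $\up{y}\in Q$ contains $\alpha$ and $\zeta$, and is closed under every $\hat s$. As $\sigma$ has a constant, this set is $\overline N$ for a substructure $\alg{N}$. By (i) again, the words in $Q$ are just the words over $\overline N$.
\end{proof}

\section{Graded De Morgan Monoids}\label{sec:graded}

List the operations $\circ_k$ and $\circ_s$ as $\circ^1,\dots,\circ^q$. Put $d=q+3$, and let $n$ be the least prime greater than $3d$. These numbers depend only on $\sigma$ and $r$.

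Given $\alg{M}$, we form disjoint bounded chains $U_1,\dots,U_{n-1}$. If $d\le k<3d$, then $U_k$ is a copy of $P(\alg{M})$. Otherwise it has just one element. Its least and greatest elements are called $0_k$ and $1_k$. For $i\le k$ with $i+k<n$, and for $x\in U_i$ and $y\in U_k$, define $x*y=y*x\in U_{i+k}$ by
\[
x*y=\begin{cases}
x\wedge y&\text{if }i=d\text{ and }k<2d;\\
x\circ^t y&\text{if }i=d+1\text{ and }k=d+1+t,\text{ where }1\le t\le q;\\
0_{i+k}&\text{otherwise.}
\end{cases}
\]
In the first two cases, the value is computed in $P(\alg{M})$ and then read in $U_{i+k}$. This makes sense, because there $d\le i,k<2d$ and $2d\le i+k<3d$. The product has two properties.

First, it is residuated. For $x\in U_i$ and $w\in U_{i+k}$, there exists $x\Rightarrow w\in U_k$ such that, for $y\in U_k$, we have $x*y\le w$ iff $y\le x\Rightarrow w$. In particular, the least elements are absorbing. Secondly, whenever the left-hand side is defined,
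\begin{equation}\label{eq:nil}
(x*y)*z\text{ is the least element of its chain.}
\end{equation}
This is because non-zero products have subscript at least $2d$, while the factors of a non-zero product have subscripts below $2d$.

For $d\le k<2d$, multiplication by $1_d$ is the copying map $U_k\to U_{d+k}$, and multiplication by $1_k$ is the copying map $U_d\to U_{d+k}$. Their inverses are $1_d\Rightarrow(\,\cdot\,)$ and $1_k\Rightarrow(\,\cdot\,)$. Thus:
\begin{equation}\label{eq:links}
\parbox{0.85\textwidth}{all copying maps between $U_d,\dots,U_{3d-1}$, and all operations of $P(\alg{M})$ on $U_d$, are expressible by means of $*$, $\Rightarrow$ and the elements $0_k,1_k$.}
\end{equation}

\begin{definition}\label{def:A}
Let $\mathbf{M}=\langle\alg{M}_j:j\in J\rangle$ be a family of ordered $\sigma$-structures, indexed by a chain $J$. Form disjoint chains $U^j_k$ from each $\alg{M}_j$, as above. The algebra $\alg{A}(\mathbf{M})$ consists of four elements $\bot,e,f,\top$, and of a \emph{block} for each $j\in J$. For $0<k<n$, the elements of \emph{degree} $k$ in block $j$ are
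\begin{itemize}
\item the \emph{upper} elements, which are the members of $U^j_k$, and
\item the \emph{lower} elements, which are new symbols $\neg w$, for $w\in U^j_{n-k}$.
\end{itemize}
The involution interchanges $w$ with $\neg w$, $e$ with $f$, and $\bot$ with $\top$.

The order begins with $\bot<e$, continues through the degrees $1,\dots,n-1$, and ends with $f<\top$. Within a degree, lower elements precede upper ones. Upper elements are compared first by block and then within $U^j_k$, and $\neg w\le\neg w'$ iff $w'\le w$. So $\neg$ reverses the order, and in each degree a block lies between the lower and upper parts of every greater block. The least element of degree $k$ in block $j$ is $b^j_k=\neg1^j_{n-k}$.

Fusion is commutative, $e$ is neutral, $\bot$ is absorbing, and $f\cdot x=\top\cdot x=\top$ for $x>e$. Now let $x,y$ have degrees $i,k$. If $i+k\ge n$, then $x\cdot y$ is $f$ when $y\le\neg x$, and is $\top$ otherwise. If $i+k<n$, let $x$ lie in block $j$, and $y$ in the same or a smaller block. When the block of $y$ is smaller,
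\[
x\cdot y=\begin{cases}0^j_{i+k}&\text{if $x$ is upper;}\\ b^j_{i+k}&\text{if $x$ is lower.}\end{cases}
\]
When both lie in block $j$,
\[
x\cdot y=\begin{cases}x*y&\text{if both are upper;}\\ \neg(x\Rightarrow w)&\text{if $x$ is upper and $y=\neg w$ is lower;}\\ b^j_{i+k}&\text{if both are lower.}\end{cases}
\]
For a family with a single member $\alg{M}$, we write $\alg{A}(\alg{M})$.
\end{definition}

Note that $x\cdot y=\top$ when $i+k>n$. When $i+k<n$, the product has degree $i+k$, lies in the greater of the two blocks, and is lower iff some factor from that block is lower. The empty family yields $\alg{C}_4$.

\begin{theorem}
$\alg{A}(\mathbf{M})$ is a De Morgan monoid, and it belongs to $\cl{C}$.
\end{theorem}

\begin{proof}
We show that the condition $x\cdot y\le\neg z$ and the element $(x\cdot y)\cdot z$ are both invariant under permutations of $x,y,z$. This gives the involution law and associativity. Fusion is then isotone, so $x\le x^2$, because every element other than $\bot$ is at least $e$. Membership of $\cl{C}$ is then evident.

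If one of $x,y,z$ is $\bot$, the condition holds and the product is $\bot$. From the definition, $x\cdot y\le f$ iff $y\le\neg x$, which settles the case where one of them is $e$. If all three exceed $e$ and one is $f$ or $\top$, the condition fails and the product is $\top$.

So, suppose $x,y,z$ have degrees, with sum $m$. Let $j$ be the greatest of their blocks, and call those that lie in block $j$ \emph{leading}. By comparing degrees, we see that the condition holds if $m<n$, and that it fails, with $(x\cdot y)\cdot z=\top$, if $m>n$.

Let $m=n$. We claim that $x\cdot y\le\neg z$ iff the following symmetric condition holds.
\begin{quote}
Some leading element is lower. Moreover, if all three are leading and exactly one of them, $\neg w$, is lower, then the $*$-product of the other two is at most $w$.
\end{quote}
Here $x\cdot y$ and $\neg z$ have the same degree, and there are four cases.
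\begin{itemize}
\item Only $z$ is leading. Then $x\cdot y\le\neg z$ iff $\neg z$ is upper, i.e., iff $z$ is lower.
\item $z$ is not leading. Then $x\cdot y\le\neg z$ iff $x\cdot y$ is lower, i.e., iff some leading element is lower.
\item $z$ and just one other element, say $x$, are leading. If $x$ is lower, then $x\cdot y$ is least in its block and degree, so $x\cdot y\le\neg z$. If $x$ is upper, then $x\cdot y$ is the least upper element there, so $x\cdot y\le\neg z$ iff $z$ is lower.
\item All three are leading. If $x,y$ are both lower, then $x\cdot y\le\neg z$. If both are upper, the inequality says that $z$ is a lower element $\neg w$ with $x*y\le w$. If $x$ is upper and $y=\neg w$ is lower, it says that $z\le x\Rightarrow w$, i.e., that $z$ is lower or $x*z\le w$.
\end{itemize}
This proves the claim. Also, $(x\cdot y)\cdot z$ is $f$ if $x\cdot y\le\neg z$, and is $\top$ otherwise, so it too is invariant.

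Finally, let $m<n$. We claim that $(x\cdot y)\cdot z$ is $0^j_m$ if all leading elements are upper, and is $b^j_m$ otherwise. This is immediate from the definition unless $p=x\cdot y$ and $z$ both lie in block $j$, so assume that they do.

If $p$ is upper, it is a $*$-product or some $0^j_k$. By (\ref{eq:nil}), all products $p*v$ are then least elements, and all residuals $p\Rightarrow w$ are greatest elements. So $p\cdot z$ is $0^j_m$ for upper $z$, and is $b^j_m$ for lower $z$.

If $p$ is lower, then $p=\neg w$, where $w$ is some $1^j_k$ or has the form $u\Rightarrow w'$. In either case $z\Rightarrow w=1^j_{n-m}$ for upper $z$, because $u*(z*v)\le w'$ for all $v$, by (\ref{eq:nil}). So $p\cdot z=b^j_m$, whether $z$ is upper or lower.
\end{proof}

We next recover the family $\mathbf{M}$ from the algebra. Each block $j$ has just two elements of degree $1$, namely $b^j_1$ and $z_j=0^j_1$. We call $z_j$ its \emph{marker}. The markers are ordered like $J$. For upper elements $x,w$ of one block, with $w$ of greater degree, $x\to w=x\Rightarrow w$. Hence
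\begin{equation}\label{eq:constants}
z_j=\neg\big((b^j_1)^{n-1}\big),\qquad 0^j_k=z_j^k,\qquad 1^j_k=z_j\to z_j^{k+1}\ \ (k<n-1),
\end{equation}
and $1^j_{n-1}=0^j_{n-1}$. The \emph{code} of $m\in M_j$ is the copy of $\up{m}$ in $U^j_d$. We identify $m$ with its code.

An element of block $j$ is $w$ or $\neg w$, for a unique upper element $w\in U^j_k$, and $w$ is either $0^j_k$ or a word. The \emph{shape} $\tau$ of the element records whether it is upper or lower, the number $k$, whether $w=0^j_k$, and the positions of $\alpha$ and $\zeta$ in $w$. There are only finitely many shapes. The remaining letters of $w$ form a tuple $\vec m$ from $M_j$, and we call $\langle\tau,z_j,\vec m\rangle$ the \emph{name} of the element.

\begin{lemma}\label{lem:names}
The formulas and terms below are independent of $\mathbf{M}$.
\begin{enumerate}
\item The markers are the elements $z$ with $z^{n-1}<f<z^n$.
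\item With the parameter $z_j$, the set $M_j$ and its relations are defined by quantifier-free formulas, and its operations by terms. Its order is inherited from $\alg{A}(\mathbf{M})$.
\item For each shape $\tau$ there is a term $t_\tau$ such that the element with name $\langle\tau,z_j,\vec m\rangle$ is $t_\tau(z_j,\vec m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z\le e$, then $z^n<f$. If $z$ lies above all elements of degree $1$, then $z^{n-1}\ge f$. In degree $1$, we have $(b^j_1)^n=f$, whereas $z_j^{n-1}<f$ and $z_j^n=\top$.

(ii) and (iii). By (\ref{eq:constants}), $U^j_d$ is the interval $[z_j^d,\,z_j\to z_j^{d+1}]$. By (\ref{eq:links}) and (\ref{eq:constants}), the copying maps and the operations of $P(\alg{M}_j)$ on this interval are given by terms with parameter $z_j$. The codes are the $x\in U^j_d$ with $\up{\alpha}<x<1$ and $x=\up{x_1}$. Now apply Lemma~\ref{lem:words}(i).
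\end{proof}

\begin{theorem}\label{thm:subalgebras}\
\begin{enumerate}
\item The subalgebras of $\alg{A}(\mathbf{M})$ are just the algebras $\alg{A}(\langle\alg{N}_j:j\in I\rangle)$, where $I\subseteq J$ and each $\alg{N}_j$ is a substructure of $\alg{M}_j$.
\item An order embedding $\iota\colon J\to J'$, together with embeddings $\alg{M}_j\to\alg{M}'_{\iota(j)}$ for all $j\in J$, induces a homomorphism $\alg{A}(\mathbf{M})\to\alg{A}(\mathbf{M}')$ by acting on names. Every homomorphism $\alg{A}(\mathbf{M})\to\alg{A}(\mathbf{M}')$ arises in this way, from unique data.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) These algebras are subalgebras, by Lemma~\ref{lem:words}(ii) and Definition~\ref{def:A}. Conversely, let $\alg{B}$ be a subalgebra that meets block $j$. Let $D$ be the set of degrees of the elements of $B$ in that block. It is closed under $k\mapsto n-k$ and under sums less than $n$. If $i,k\in D$ and $i+k>n$, then $i+k-n=n-((n-i)+(n-k))\in D$. So $D\cup\{0\}$ is a non-zero subgroup of the integers modulo $n$. As $n$ is prime, $1\in D$.

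By (\ref{eq:constants}), $B$ now contains $z_j$ and every $0^j_k$ and $1^j_k$. By (\ref{eq:links}), it meets $U^j_d,\dots,U^j_{3d-1}$ in copies of one subalgebra of $P(\alg{M}_j)$. That subalgebra is $P(\alg{N}_j)$ for some substructure $\alg{N}_j$, by Lemma~\ref{lem:words}(ii). The lower elements of $B$ are the negations of its upper ones, so $\alg{B}$ has the stated form.

(ii) The first claim follows from (i). Any homomorphism $h$ is injective, so it preserves and reflects quantifier-free formulas. By Lemma~\ref{lem:names}, it sends each marker $z_j$ to a marker $z_{\iota(j)}$, it restricts to embeddings $\alg{M}_j\to\alg{M}'_{\iota(j)}$, and it is the map induced by these restrictions.
\end{proof}

For a universal class $\cM$ of ordered $\sigma$-structures, let $\cl{L}(\cM)$ consist of the isomorphic copies of all $\alg{A}(\mathbf{M})$, where $\mathbf{M}$ is a family of members of $\cM$. By Theorem~\ref{thm:subalgebras}(ii), $\alg{A}(\alg{M})\in\cl{L}(\cM)$ iff $\alg{M}\in\cM$.

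\begin{theorem}\label{thm:axioms}
$\cl{L}(\cM)$ is a universal class. It is finitely axiomatizable iff $\cM$ is, and a universal sentence defining it can be computed from $\sigma$ and a sentence defining $\cM$.
\end{theorem}

\begin{proof}
The rules of Definition~\ref{def:A} can be applied to names. For each pair of shapes, they determine the comparison of two elements, and the names of their product and negations, through finitely many cases. These cases involve only the order of the two markers and the order, operations and relations of the structures concerned. We can therefore write down one first order sentence $\theta$ that asserts the following of an algebra $\alg{A}$.
\begin{itemize}
\item $\alg{A}\in\cl{C}$.
\item For each $z$ with $z^{n-1}<f<z^n$, the formulas and terms of Lemma~\ref{lem:names}(ii) define an ordered $\sigma$-structure $\alg{M}_z$.
\item The map $\langle\tau,z,\vec m\rangle\mapsto t_\tau(z,\vec m)$ is a bijection from the set of names for the family $\langle\alg{M}_z\rangle$ onto $A\setminus\{\bot,e,f,\top\}$.
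\item Under this bijection, the order and operations of $\alg{A}$ obey Definition~\ref{def:A}.
\end{itemize}
Every $\alg{A}(\mathbf{M})$ satisfies $\theta$, and every model of $\theta$ is isomorphic to $\alg{A}(\langle\alg{M}_z\rangle)$.

For a sentence $\varphi$ about ordered $\sigma$-structures, let $\varphi^*$ say that every $\alg{M}_z$ satisfies $\varphi$. Then $\cl{L}(\cM)$ is axiomatized by $\theta$ and the sentences $\varphi^*$, for the axioms $\varphi$ of $\cM$. It is closed under subalgebras, by Theorem~\ref{thm:subalgebras}(i), so it is universal, by the \L o\'s--Tarski Theorem. If $\cM$ is defined by one sentence $\varphi$, then $\theta\mathbin{\&}\varphi^*$ is equivalent to a universal sentence, which we can find by enumerating proofs. Conversely, if $\cl{L}(\cM)$ is finitely axiomatizable, then $\theta$ and finitely many $\varphi^*$ suffice, by compactness. Considering the algebras $\alg{A}(\alg{M})$, we see that the corresponding sentences $\varphi$ axiomatize $\cM$.
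\end{proof}

\section{The Universality Theorem}

For a universal class $\cM$ of ordered $\sigma$-structures, we define
\[
\cM^\sharp=\Vop(\cl{L}(\cM)).
\]
This is a variety of semilinear De Morgan monoids. By Lemma~\ref{lem:basis} and Theorem~\ref{thm:axioms}, its nontrivial FSI members form the class $\cl{L}(\cM)$. Consequently, $\cM\subseteq\mathcal{N}$ iff $\cM^\sharp\subseteq\mathcal{N}^\sharp$.

\begin{theorem}\label{thm:transfer}
Each of the following holds for $\cM^\sharp$ iff it holds for $\cM$\textup{:}
\begin{enumerate}
\item the ES property;
\item the weak ES property;
\item the amalgamation property;
\item local finiteness;
\item finite axiomatizability.
\end{enumerate}
In \textup{(v)}, a basis for $\cM^\sharp$ can be computed from $\sigma$ and the axioms of $\cM$.
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:subalgebras} throughout. It implies that if $\alg{M}$ is finitely generated, then so is $\alg{A}(\alg{M})$. It also implies that if $\alg{A}(\mathbf{M})$ is $k$-generated, then $|J|\le k$ and each $\alg{M}_j$ is generated by the at most $kr$ elements that occur in the names of generators from block $j$.

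(i) and (ii). Let $\alg{N}$ be an $\cM$-epic proper substructure of $\alg{M}\in\cM$. Consider two homomorphisms from $\alg{A}(\alg{M})$ into a member of $\cl{L}(\cM)$ that agree on $\alg{A}(\alg{N})$. They agree at the marker, so they are induced by embeddings of $\alg{M}$ into the same member of $\cM$. These embeddings agree on $N$, so they are equal. Thus $\alg{A}(\alg{N})$ is an $\cM^\sharp$-epic proper subalgebra of $\alg{A}(\alg{M})$.

Conversely, suppose $\cM^\sharp$ lacks the [weak] ES property. By Lemma~\ref{lem:local}(i), some [finitely generated] $\alg{A}(\mathbf{M})\in\cl{L}(\cM)$ has an $\cM^\sharp$-epic proper subalgebra $\alg{B}=\alg{A}(\langle\alg{N}_j:j\in I\rangle)$.

Suppose $j\in J\setminus I$. Insert a new index $j'$ immediately above $j$, and let $\alg{M}_{j'}=\alg{M}_j$. We can map block $j$ to itself or to block $j'$, fixing all other blocks. This gives distinct homomorphisms that agree on $B$, a contradiction.

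So $I=J$, and $\alg{N}_j\ne\alg{M}_j$ for some $j$. Let $g,h\colon\alg{M}_j\to\alg{M}'\in\cM$ be embeddings that agree on $N_j$. Replace $\alg{M}_j$ by $\alg{M}'$ in the family, and use identity maps on the other blocks. Then $g$ and $h$ induce homomorphisms that agree on $B$, so $g=h$. Thus $\alg{N}_j$ is $\cM$-epic in the [finitely generated] structure $\alg{M}_j$.

(iii) Suppose $\cM$ has the amalgamation property. A trivial algebra embeds into no member of $\cl{C}$. By Theorem~\ref{thm:AP}, we therefore need only amalgamate two algebras $\alg{A}(\mathbf{M}^1),\alg{A}(\mathbf{M}^2)\in\cl{L}(\cM)$ over a common subalgebra $\alg{A}(\mathbf{M}^0)$. We may assume that their index chains satisfy $J_1\cap J_2=J_0$. Merge $J_1$ and $J_2$. For $j\in J_0$, take an amalgam in $\cM$ of $\alg{M}^1_j$ and $\alg{M}^2_j$ over $\alg{M}^0_j$. For every other $j$, keep the given structure. The resulting family yields an amalgam.

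Conversely, a span $\alg{M}_0\to\alg{M}_1$, $\alg{M}_0\to\alg{M}_2$ in $\cM$ induces a span between the algebras $\alg{A}(\alg{M}_i)$. If the latter has an amalgam in $\cM^\sharp$, then, passing to an SI quotient, it has one in $\cl{L}(\cM)$. The two maps agree at the common marker, so they embed $\alg{M}_1$ and $\alg{M}_2$ into one member of $\cM$, agreeing on $\alg{M}_0$.

(iv) If $\cM$ is locally finite, the opening remarks bound the sizes of the $k$-generated members of $\cl{L}(\cM)$, so $\cM^\sharp$ is locally finite. The converse follows by considering the algebras $\alg{A}(\alg{M})$.

(v) Combine Theorem~\ref{thm:axioms} with Lemma~\ref{lem:basis}.
\end{proof}

For a variety $\cl{V}$ of finite type, put $\cl{V}^\sharp=\mathcal{O}(\cl{V})^\sharp$. We can now prove the main result.

\begin{theorem}\label{thm:main}
For every variety $\cl{V}$ of finite type, the variety $\cl{V}^\sharp$ of semilinear De Morgan monoids has the following properties.
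\begin{enumerate}
\item Epimorphisms are surjective in $\cl{V}^\sharp$ iff they are surjective in $\cl{V}$.
\item $\cl{V}^\sharp$ has the weak ES property iff $\cl{V}$ does.
\item For $\cl{V}^\sharp$, the amalgamation, strong amalgamation and strong ES properties are equivalent. They hold iff $\cl{V}$ has the strong amalgamation property.
\item $\cl{V}^\sharp$ is locally finite iff $\cl{V}$ is.
\item $\cl{V}^\sharp$ is finitely based iff $\cl{V}$ is, and a basis for $\cl{V}^\sharp$ can be computed from one for $\cl{V}$.
\end{enumerate}
\end{theorem}

\begin{proof}
All items except (iii) follow from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:order}(i). By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:order}(ii), $\cl{V}^\sharp$ has the amalgamation property iff $\cl{V}$ has the strong amalgamation property. In that case $\cl{V}$ has the weak ES property, hence so does $\cl{V}^\sharp$. Theorem~\ref{thm:SAP} then gives $\cl{V}^\sharp$ the strong amalgamation property, which implies the strong ES property. The latter implies amalgamation, by Lemma~\ref{lem:local}(ii).
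\end{proof}

Examples from any part of algebra can now be imported into relevance logic. Groups have the strong amalgamation property, by Schreier's theorem on amalgamated free products. A locally finite variety of Heyting algebras that has the weak ES property but not the ES property is given in \cite[Sec.~6]{BMR17}. Hence:

\begin{corollary}\label{cor:examples}
Among the varieties of semilinear De Morgan monoids, there is
\begin{enumerate}
\item a finitely based one that has the strong amalgamation property and is not locally finite;
\item a locally finite one that has the weak ES property but not the ES property.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:continuum}
Exactly $2^{\aleph_0}$ locally finite varieties of semilinear De Morgan monoids have the strong amalgamation property. The corresponding extensions of $\Rt$ have deductive interpolation and the finite, infinite and projective Beth properties.
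\end{corollary}

\begin{proof}
Henson \cite{Hen72} found an infinite set $T$ of finite tournaments, none of which embeds into another. For $X\subseteq T$, let $\cM_X$ be the class of ordered oriented graphs with a distinguished vertex, into which no member of $X$ embeds as a graph. These are distinct locally finite universal classes.

A span in $\cM_X$ has a strong amalgam: take the union, add no edges, and merge the orders. Any tournament in the union lies within one of the two sides, so the union belongs to $\cM_X$. Amalgamating a structure with itself shows that $\cM_X$ also has the ES property. Now apply Theorems~\ref{thm:transfer} and~\ref{thm:SAP}. The upper bound holds because there are only countably many equations.
\end{proof}

By Theorem~\ref{thm:main}, the ES problem for finitely based varieties of semilinear De Morgan monoids is many-one equivalent to the ES problem for all finitely based varieties of finite type. We can also verify undecidability directly.

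\begin{corollary}\label{cor:undecidable}
No algorithm decides, given finitely many equations, whether the variety of semilinear De Morgan monoids that they define has the ES property. The same is true of the weak and strong ES properties.
\end{corollary}

\begin{proof}
By Church's Theorem and Skolemization, satisfiability is undecidable for universal sentences $\varphi$ without equality. We may assume that the signature of $\varphi$ has a constant. Add a unary relation symbol $Q$, and let $\cM$ be the class of ordered models of $\varphi$ in which $Q$ holds for at most one element. We can compute a basis for $\cM^\sharp$ from $\varphi$.

If $\varphi$ is unsatisfiable, then $\cM$ is empty. So $\cM^\sharp$ has the strong ES property, by Theorems~\ref{thm:transfer} and~\ref{thm:SAP}.

Otherwise, map the term algebra in one variable $x$ homomorphically into a model of $\varphi$, and pull back the relations. The result satisfies $\varphi$, because $\varphi$ is universal and free of equality. Interpret $Q$ as $\{x\}$ and add any total order, obtaining $\alg{M}\in\cM$. Any two embeddings of $\alg{M}$ into the same member of $\cM$ agree at the generator $x$, so they are equal. The variable-free terms therefore form an $\cM$-epic proper substructure, and $\cM^\sharp$ lacks the weak ES property.
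\end{proof}

\section{Craig Interpolation}

A variety $\cl{K}$ of De Morgan monoids has \emph{Craig interpolation} if, whenever it satisfies $s\le t$, it satisfies $s\le u$ and $u\le t$ for some term $u$ whose variables occur in both $s$ and $t$. The term $u$ may be variable-free. This is the usual interpolation property for provable implications in the corresponding logic, and it implies the amalgamation property \cite{KO10}.

We need three kinds of finite chains. Given finite chains $X$ and $Y$, they are ordered as follows, where $\neg X$ and $\neg Y$ are reversed copies:
\begin{align*}
\alg{O}(X)&:\quad \neg X<e=f<X;\\
\alg{E}(X)&:\quad \neg X<f<e<X;\\
\alg{N}(X,Y)&:\quad \neg X<\neg(f^2)<Y<e<f<\neg Y<f^2<X.
\end{align*}
In each of them, for $x\in X$, we have $x\cdot a=x$ when $\neg x<a\le x$, and $\neg x\cdot a=\neg x$ when $\neg x\le a\le x$. In $\alg{E}(X)$, also $f\cdot f=f$. In $\alg{N}(X,Y)$, the element $\neg(f^2)$ absorbs the interval $[\neg(f^2),f^2]$, and $f^2$ absorbs the rest of that interval. For $a,b\in Y\cup\{e\}$,
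\[
a\cdot b=a\wedge b,\qquad \neg a\cdot\neg b=f^2,\qquad a\cdot\neg b=\begin{cases}f&\text{if }a\le b;\\ \neg b&\text{otherwise.}\end{cases}
\]
We write $\alg{O}_m$, $\alg{E}_m$ and $\alg{N}_{m,k}$ when $|X|=m$ and $|Y|=k$. Thus $\alg{O}_m$ and $\alg{E}_m$ are the Sugihara chains with $2m+1$ and $2m+2$ elements, and $\alg{N}_{0,0}=\alg{C}_4$.

The following facts can be read off from the definitions.
\begin{itemize}
\item Embeddings exist only between algebras of the same kind. They correspond to arbitrary order embeddings of the chains $X$ (and $Y$).
\item The homomorphic images of $\alg{N}(X,Y)$ include each $\alg{N}(X,Y')$, where $Y'$ is an initial segment of $Y$ and the rest of $Y$ is sent to $e$.
\item Algebras of all three kinds map onto each $\alg{O}(X')$, where $X'$ is a final segment of $X$ and everything outside $X'\cup\neg X'$ is sent to $e$. There are no further proper homomorphic images.
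\end{itemize}

A De Morgan monoid $\alg{A}$ is \emph{negatively generated} if $A^-$ generates it. The next result is due to Wannenburg and Raftery. Its second part is the case of their representation theorem in which the algebra being reflected has no element above $e$.

\begin{theorem}[{\cite[Thms.~5.3, 7.22, Cor.~7.23]{WR}}]\label{thm:WR}
The negatively generated semilinear De Morgan monoids form a locally finite variety. Up to isomorphism, its finite chains that have no element $a$ with $e<a<f$ are the algebras $\alg{O}_m$, $\alg{E}_m$ and $\alg{N}_{m,k}$ $(m,k\in\omega)$.
\end{theorem}

\begin{definition}
A quadruple $\langle\lambda,\mu,\nu,\xi\rangle$ from $\{0,1,2,\omega\}$ is \emph{admissible} if $\lambda\ne0$ and $\mu,\nu\le\lambda$, and $\nu=0$ iff $\xi=0$. In that case, $\cl{K}(\lambda,\mu,\nu,\xi)$ is the variety generated by
\[
\{\alg{O}_m:m<\lambda\}\cup\{\alg{E}_m:m<\mu\}\cup\{\alg{N}_{m,k}:m<\nu,\ k<\xi\}.
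\]
\end{definition}

This variety is locally finite, by Theorem~\ref{thm:WR}, and its generating set is closed under $\mathbb{H}$ and $\mathbb{S}$, up to isomorphism. By J\'onsson's Theorem, a finite chain in the variety is a homomorphic image of a finite subalgebra of an ultraproduct of generators. That subalgebra embeds into one of the generators. So the generators are the only finite chains in the variety, and different quadruples give different varieties. For $\lambda=1,2,\omega$, there are respectively $2\cdot4$, $3\cdot7$ and $4\cdot10$ admissible quadruples, making $69$ in all.

\begin{lemma}\label{lem:necessary}
If a variety $\cl{K}$ of semilinear De Morgan monoids has Craig interpolation, then it is $\cl{K}(\lambda,\mu,\nu,\xi)$ for some admissible quadruple.
\end{lemma}

\begin{proof}
Every chain satisfies $x\wedge\neg x\le y\vee\neg y$. So there is a variable-free term $\kappa$ such that $\cl{K}$ satisfies $x\wedge\neg x\le\kappa\le y\vee\neg y$. Suppose a chain in $\cl{K}$ has an element $a$ with $e<a<f$. Then
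\[
e<a\wedge\neg a\le\kappa\le a\vee\neg a<f.
\]
This is impossible, as the value of $\kappa$ lies in $\alg{C}_4$. So, in each chain in $\cl{K}$, every element or its negation is negative. By Theorem~\ref{thm:WR}, $\cl{K}$ is locally finite, and its finite chains are of the three kinds above.

Let $\lambda,\mu,\nu,\xi$ be the sets of those $m\in\omega$ for which $\cl{K}$ contains $\alg{O}_m$, $\alg{E}_m$, $\alg{N}_{m,0}$, $\alg{N}_{0,m}$, respectively. These are initial segments of $\omega$, so we view them as ordinals. Closure under $\mathbb{H}$ and $\mathbb{S}$ gives $\lambda\ne0$ and $\mu,\nu\le\lambda$, and shows that $\nu=0$ iff $\xi=0$.

A homomorphism from a nontrivial finite chain is injective iff it separates $e$ from its lower cover. Consider a span $\alg{A}\to\alg{B}$, $\alg{A}\to\alg{C}$ of nontrivial finite chains in $\cl{K}$, where the image of $\alg{A}$ in $\alg{C}$ contains the lower cover of $e$. The span has an amalgam in $\cl{K}$. Pass to an SI quotient into which $\alg{B}$ still embeds. Then $\alg{A}$ embeds into this quotient, and hence so does $\alg{C}$. The span therefore has an amalgam that is a finite chain in $\cl{K}$. We use this observation three times.

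First, amalgamate $\alg{B}=\alg{N}_{0,k}$ and $\alg{C}=\alg{N}_{m,0}$ over $\alg{C}_4$. This shows that $\alg{N}_{m,k}\in\cl{K}$ whenever $m<\nu$ and $k<\xi$. The converse is clear.

Secondly, suppose $2\in\lambda$ and $0<m\in\lambda$. Embed $\alg{O}_1$ into $\alg{B}=\alg{O}_m$ using the greatest element of $X$, and into $\alg{C}=\alg{O}_2$ using the least. In an amalgam, $X$ has at least $m+1$ elements. By induction, $\lambda=\omega$. The same argument applies to $\mu$ and $\nu$.

Thirdly, suppose $2\in\xi$ and $0<k\in\xi$. Embed $\alg{N}_{0,1}$ into $\alg{B}=\alg{N}_{0,k}$ using the least element of $Y$, and into $\alg{C}=\alg{N}_{0,2}$ using the greatest. This gives $k+1\in\xi$, so $\xi=\omega$.

The quadruple is therefore admissible, and $\cl{K}$ is generated by its finite chains.
\end{proof}

For the converse, we reduce interpolation to a condition on chains. The argument adapts Maksimova's method for superintuitionistic logics \cite{Mak77}.

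\begin{lemma}\label{lem:criterion}
Let $\cl{K}$ be a locally finite variety of semilinear De Morgan monoids with the following property.
\begin{quote}
Let $\alg{A}$ be a subalgebra of finite chains $\alg{B},\alg{C}\in\cl{K}$. Let $b\in B$ and $c\in C$, where no $a\in A$ satisfies $b\le a$ and $a\le c$. Then there are homomorphisms $g\colon\alg{B}\to\alg{D}$ and $h\colon\alg{C}\to\alg{D}$, with $\alg{D}\in\cl{K}$, that agree on $A$ and satisfy $g(b)\not\le h(c)$.
\end{quote}
Then $\cl{K}$ has Craig interpolation.
\end{lemma}

\begin{proof}
Suppose $s,t$ have no interpolant. Let $\alg{F}_1$, $\alg{F}_2$ and $\alg{F}_0$ be the $\cl{K}$-free algebras on the variables of $s$, on those of $t$, and on the common variables. They are finite, and $\alg{F}_0$ is a subalgebra of the other two. Call a pair $\langle G_1,G_2\rangle$ of deductive filters of $\alg{F}_1,\alg{F}_2$ \emph{bad} if $G_1\cap F_0=G_2\cap F_0$ and no $u\in F_0$ has both $s\to u\in G_1$ and $u\to t\in G_2$. The pair of least deductive filters is bad, so there is a maximal bad pair $\langle G_1,G_2\rangle$.

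We claim that $\alg{F}_1/G_1$ is FSI. If not, then $G_1=H\cap H'$ for strictly larger deductive filters $H,H'$. Let $d$ be the least element of $H\cap F_0$, and let $G=\{a\in F_2:d\to a\in G_2\}$. This is a deductive filter containing $G_2$. Also,
\[
G\cap F_0=\{a\in F_0:d\to a\in G_1\}=H\cap F_0.
\]
By maximality, $\langle H,G\rangle$ is not bad. So some $u\in F_0$ has $s\to u\in H$ and $u\to t\in G$. Put $v=d\cdot u$. Then $s\to v\in H$, because $d/H=e/H$, and $v\to t=d\to(u\to t)\in G_2$. Likewise, some $v'\in F_0$ has $s\to v'\in H'$ and $v'\to t\in G_2$. But then $s\to(v\vee v')\in G_1$ and $(v\vee v')\to t\in G_2$, a contradiction. The same argument, applied to $\neg t$ and $\neg s$, shows that $\alg{F}_2/G_2$ is FSI.

Thus $\alg{B}=\alg{F}_1/G_1$ and $\alg{C}=\alg{F}_2/G_2$ are finite chains, with a common subalgebra $\alg{A}=\alg{F}_0/(G_1\cap F_0)$. The hypothesis applies to $b=s/G_1$ and $c=t/G_2$. The resulting homomorphisms agree on the common variables, so they give an assignment in $\alg{D}$ that falsifies $s\le t$.
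\end{proof}

\begin{theorem}\label{thm:69}
Exactly $69$ varieties of semilinear De Morgan monoids have Craig interpolation, counting the trivial variety. They are the varieties $\cl{K}(\lambda,\mu,\nu,\xi)$, and all of their members are negatively generated.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:necessary}, it remains to verify the hypothesis of Lemma~\ref{lem:criterion} for $\cl{K}=\cl{K}(\lambda,\mu,\nu,\xi)$. Let $\alg{A},\alg{B},\alg{C},b,c$ be as in that lemma. The three algebras are of the same kind. For this kind, $\cl{K}$ allows $X$ to have at most zero elements, at most one, or any finite number, and likewise for $Y$. We can amalgamate $\alg{B}$ and $\alg{C}$ over $\alg{A}$ in a chain of $\cl{K}$ by treating $X$ and $Y$ separately. Where the size is unrestricted, merge the two chains, with either one first. Where it is at most one, identify the elements, if any.

If some $a\in A$ has $c\le a$ and $a\le b$, then at least one of these inequalities is strict, and any such amalgam will do.

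Otherwise, $b$ and $c$ lie outside $A$ and determine the same cut of $A$. The segments $\neg X$, $Y$, $\neg Y$ and $X$ are separated by constants, so $b$ and $c$ lie in corresponding segments. If the size of this segment is unrestricted, merge so that $c<b$. If not, then $b$ and $c$ are the only elements of their segments, and the corresponding segment of $\alg{A}$ is empty. Two cases remain.

Suppose the segment is $Y$ or $\neg Y$. Take an amalgam $g,h$ into some $\alg{D}=\alg{N}(X,\{y\})\in\cl{K}$. Let $\pi$ be the endomorphism of $\alg{D}$ that sends $y$ to $e$ and $\neg y$ to $f$, and fixes all other elements. It fixes the image of $\alg{A}$. For the segment $Y$, use $\pi\circ g$ and $h$, noting that $\pi(g(b))=e>y=h(c)$. For $\neg Y$, use $g$ and $\pi\circ h$, noting that $g(b)=\neg y>f=\pi(h(c))$.

Suppose the segment is $X$ or $\neg X$. There are surjections $g\colon\alg{B}\to\alg{O}_1$ and $h\colon\alg{C}\to\alg{O}_1$, and both send all of $A$ to $e$. In particular, $\alg{O}_1\in\cl{K}$. For the segment $X$, we have $g(b)>e$, so we use $g$ and the constant homomorphism with value $e$. For $\neg X$, we have $h(c)<e$, so we use the constant homomorphism and $h$.
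\end{proof}

The nine varieties with $\nu=\xi=0$ are those of Marchioni and Metcalfe \cite{MM12}. The other sixty contain $\alg{C}_4$. If $\cM$ is non-empty, then $\cM^\sharp$ is not on the list, as its markers lie strictly between $e$ and $f$. So the $2^{\aleph_0}$ logics constructed in Corollary~\ref{cor:continuum} have deductive interpolation and the three Beth properties, but none has Craig interpolation.

\end{document}
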